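# Global Extremum Seeking with Exact Convergence for Fully Actuated Mechanical Systems without Dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a fully actuated, possibly frictionless mechanical system whose only sensor reports the value of an unknown function of the configuration. The task is to bring the system to rest at a minimizer of that function. For systems on Lie groups, Suttner and Krstić proved practical stability, locally at a nondegenerate minimizer and non-locally if the kinetic energy metric is bi-invariant. We show that bi-invariance cannot be dropped for their control law, and we construct a law that does not need it. The new law works on Riemannian manifolds, admits every initial velocity, and converges exactly. If the objective is a Morse function with compact sublevel sets, then every solution converges to a local minimizer with zero velocity. The input tends to zero, and the output never exceeds its initial value by more than a prescribed margin. No parameter has to be tuned to the objective, the friction, or the initial state.

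## 1 Introduction

An extremum seeking controller minimizes a measured signal without knowing how that signal depends on the state. For a mechanical system, finding a descent direction is only part of the task: the controller must also remove kinetic energy. Friction or a velocity sensor usually takes care of this, as in [3, 4]. A satellite or a body in an ideal fluid may have neither.

Zhang, Siranosian and Krstić [2] treated a frictionless point mass by means of a phase-lead compensator. Suttner and Krstić [1] extended this idea to fully actuated systems on Lie groups. Their Theorem 1 gives local practical stability of a nondegenerate minimizer. Their Theorem 2 gives a non-local domain of attraction if the connection is a Cartan connection, which on a connected group means that the metric is bi-invariant. This excludes every rigid body with unequal principal moments and every left-invariant metric on SE(3). Moreover, the guaranteed domain is bounded in the velocity, the dither frequency must be chosen large enough for the problem at hand, and the physical velocity keeps oscillating with an amplitude that does not decrease with the frequency.

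Later work on rigid bodies includes actuation by internal rotors [5] and a scheme with a single dither signal, based on local stability of the averaged system [6]. For static maps and kinematic systems, global practical stability is studied in [7] on Euclidean space and in [8] on compact manifolds. Adaptive or time-varying dither signals give exact convergence in [9, 10]. We are not aware of a result that covers all initial velocities, or gives exact convergence, for the undamped problem of [1].

This paper contains three results.

- Theorem 1 is the non-local statement of [1] for a new law. It needs neither bi-invariance nor a group structure, it concerns the physical velocity, and the input stays bounded as the frequency grows.
- Theorem 2, the main result, gives global and exact convergence for an adaptive version of the law. In particular, a rigid body reaches the optimal attitude from *every* initial state (Corollary 2).
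- Proposition 3 shows that the change of law is necessary: without bi-invariance, the conclusion of [1, Theorem 2] can fail.

The main idea is a damping force built from the second derivative of the output along the unforced motion. This force is dissipative for every metric and every objective, and it can be read off from the response to a small dither. Several ingredients have precedents. Extra outputs are obtained by signal injection in [11]. Linear Hessian-driven damping in Hilbert space is due to [12]. Adapting the dither frequency goes back to [9], and confining an output by a singular gain is the principle of funnel control [13]. Perturbations triggered by a small gradient are used in [14] to leave saddle points; ours are deterministic.

Section 2 fixes the notion of stability. Section 3 presents the problem, the control law, and the theorems. Section 4 contains two examples, and Section 5 discusses sharpness and limitations. The main proofs are in the appendices.

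## 2 Practical stability

Let $M$ be a manifold with a distance function inducing its topology. Our control laws have memory. They are switched on at time $0$ with a prescribed internal state and do not otherwise depend on absolute time, so uniformity in the initial time is automatic. We use the notion of [1, Definition 3] for the state of the plant, without a change of variables.

**Definition 1.** Consider a closed loop with plant state $x\in M$ and a parameter $\sigma>0$. Let $\mathcal S$ be a compact neighborhood of $x_*\in M$. The point $x_*$ is *$\mathcal S$-practically uniformly asymptotically stable* if there is a compact set $\mathcal S'\subset M$ with the following property. For every $\varepsilon>0$ there are $\delta,\Delta,\sigma_0>0$ such that, for $\sigma\ge\sigma_0$, every solution with $x(0)\in\mathcal S$ exists for all $t\geq 0$, stays in $\mathcal S'$, and satisfies

$$
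\operatorname{dist}(x(t),x_*)\le\varepsilon\quad\text{whenever } t\ge\Delta\ \text{ or }\ \operatorname{dist}(x(0),x_*)\le\delta. \tag{1}
$$

The closed loop will be a perturbation of an autonomous system, so we need the following standard robustness property. Its proof is in Appendix A.

**Proposition 1.** *Let $X_0,\dots,X_m$ be smooth vector fields on $M$. Suppose that $x_*$ is asymptotically stable for $X_0$, and that its domain of attraction contains a compact neighborhood $\mathcal S$ of $x_*$. Then there is a compact set $\mathcal S'\supset\mathcal S$ such that, for every $\varepsilon>0$, there are $\delta,\Delta,\eta>0$ with the following property. Let $x\colon[0,T]\to\mathcal S'$ solve*

$$\dot x=X_0(x)+\sum_i e^i(t)X_i(x),\qquad x(0)\in\mathcal S,$$

*where $e=e'+e''$ with $\int_0^T|e'|\le\eta$ and $\sup|e''|\le\eta$. Then $x$ stays in the interior of $\mathcal S'$ and satisfies (1) on $[0,T]$.*

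## 3 Problem statement, control law, and main results

We make the following standing assumptions.

- $Q$ is a Riemannian manifold with Levi-Civita connection $\nabla$.
- $R$ is a smooth field of symmetric positive semidefinite endomorphisms of $TQ$. The case $R=0$ is allowed.
- $\psi$ is a smooth real-valued function on $Q$.
- $Y_1,\dots,Y_m$ are smooth vector fields such that

$$
\sum_{i=1}^m\langle Y_i,v\rangle Y_i=v\qquad\text{for all }v\in TQ. \tag{2}
$$

Condition (2) implies $|\sum_i u^iY_i|\le|u|$ for $u\in\mathbb R^m$. A dot between vectors denotes the scalar product of $\mathbb R^m$.

### 3.1 Problem statement

The plant has state $x=(q,v)\in TQ$, input $u\in\mathbb R^m$, and output $y$:

$$
\dot q=v,\qquad \nabla_{\dot q}v=-Rv+\sum_{i=1}^m u^iY_i(q),\qquad y=\psi(q). \tag{3}
$$

The controller knows $m$ and measures $y$. It should drive $q$ to a minimizer of $\psi$ and $v$ to zero.

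The setting of [1] is the case in which $Q$ is a Lie group, the metric and $R$ are left-invariant, and the $Y_i$ are a left-invariant orthonormal frame. Thus (2) expresses the same knowledge of the inertia that is used in [1]. It also covers, for example, the unit sphere in $\mathbb R^3$ with $Y_i$ the rotation fields about the three coordinate axes.

### 3.2 Control law

We begin with the idea, for $R=0$. Let $H=\nabla\operatorname{grad}\psi$ be the Hessian operator. Along the unforced motion, $\ddot y$ equals $S=\langle Hv,v\rangle$. This is a quadratic form in $v$, so its velocity gradient $p$ satisfies $\langle p,v\rangle=2S$. The force $-Sp$ therefore has power $-2S^2\le0$, whatever the signature of $H$.

Now add the force $-\operatorname{grad}\psi$. On a motion that loses no energy, we have $S\equiv0$ and hence $\ddot y=-|\operatorname{grad}\psi|^2$. A bounded concave function on $\mathbb R$ is constant, so such a motion, if bounded for all time, stays in the critical set. No symmetry of the metric enters this argument.

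**The target feedback.** For general $R$, define $z,b,p\colon TQ\to\mathbb R^m$ and $S\colon TQ\to\mathbb R$ by

$$
\begin{aligned}
z_i&=\langle\operatorname{grad}\psi,Y_i\rangle, & S&=\langle Hv,v\rangle-\langle R\operatorname{grad}\psi,v\rangle,\\
b_i&=\mathrm dz_i(v), & p_i&=\langle 2Hv-R\operatorname{grad}\psi,Y_i\rangle .
\end{aligned}
$$

Here $p_i$ is the derivative of $S$ with respect to $v$ in the direction $Y_i$. Along (3),

$$
\ddot y=S+z\cdot u,\qquad \dot z=b. \tag{4}
$$

By (2), $|z|^2=|\operatorname{grad}\psi|^2$. Differentiating gives $b\cdot z=\langle Hv,\operatorname{grad}\psi\rangle$, and therefore

$$
r:=(2b-p)\cdot z=\langle R\operatorname{grad}\psi,\operatorname{grad}\psi\rangle. \tag{5}
$$

Choose gains $\lambda,d>0$ and one of the two potentials

$$
\phi(y)=\lambda y\quad(\text{with }\bar y:=\infty),\qquad\qquad \phi(y)=-\lambda\log(\bar y-y)\quad(\text{with }\bar y\in\mathbb R).
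$$

The state space is $M=\{(q,v):\psi(q)<\bar y\}$, and the energy is $E=\frac12|v|^2+\phi(\psi(q))$. For $y<\bar y$ and an arbitrary $\theta=(z,b,p,S)\in\mathbb R^{3m+1}$, put $r=(2b-p)\cdot z$ and

$$
F(y,\theta)=-\phi'(y)\,z-c\,S\,p,\qquad c=\frac{d}{\sqrt{1+d^2r^2+S^2|p|^2}}. \tag{6}
$$

The *target feedback* is $u_*(x)=F(\psi(q),\theta(x))$. The *target system* is (3) with $u=u_*(x)$.

**Demodulation.** We estimate $\theta$ from $y$. For $s\in[0,1]$ and $1\le i\le m$, let $w^i(s)=\sin(2\pi is)$ and $W^i(s)=\int_0^sw^i$. The functions

$$
f_0=1,\quad f_i=w^i,\quad f_{m+i}=s\,w^i,\quad f_{2m+i}=W^i,\quad f_{3m+1}=s
$$

are linearly independent. Hence, with $\chi(s)=s^2(1-s)^2$, the Gram matrix $\Gamma_{ln}=\int_0^1\chi f_lf_n$ is invertible. The kernels $\rho_l=\chi\sum_n(\Gamma^{-1})_{ln}f_n$ satisfy

$$
\int_0^1\rho_lf_n=\delta_{ln},\qquad \rho_l=\rho_l'=0\ \text{ at }s=0,1. \tag{7}
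$$

The controller operates in *rounds* $[t_k,t_{k+1})$, with $t_0=0$. In round $k$ it has a frequency $\omega_k\ge1$ and a held input $\bar u_k$, with $\bar u_0=0$. It applies

$$
u(t)=\bar u_k+\omega_k^{-1/2}\,w\big(\omega_k(t-t_k)\big). \tag{8}
$$

The round is *complete* if $t_{k+1}=t_k+1/\omega_k$. At the end of a complete round, the controller has the integrals

$$
I_l=\omega_k^2\int_0^1\rho_l''(s)\,y(t_k+s/\omega_k)\,\mathrm ds .
$$

It forms the estimate $\hat\theta_k=(\hat z,\hat b,\hat p,\hat S)$ by

$$
\hat z_i=\omega_k^{1/2}I_i,\quad \hat b_i=\omega_k^{3/2}I_{m+i},\quad \hat p_i=\omega_k^{3/2}I_{2m+i},\quad \hat S=I_0-\hat z\cdot\bar u_k. \tag{9}
$$

**Proposition 2.** *For every compact $K\subset Q$ and every $C_0\ge1$ there is a constant $C$ with the following property. Let $N\ge1$, $\omega_k\ge N^8$, and $|\bar u_k|\le N$. Suppose that, on an interval $[t_k,t']$ with $t'\le t_k+1/\omega_k$, the solution of (3), (8) satisfies*

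$$q\in K,\qquad |v|\le C_0N,\qquad \phi'(y)\le C_0N,\qquad |\phi''(y)|\le C_0N^2 .$$

*(a) On this interval, $|u_*(x(t))-u_*(x(t_k))|\le CN^4/\omega_k$.*

*(b) If $t'=t_k+1/\omega_k$, then*

$$
|\hat\theta_k-\theta(x(t_k))|\le CN^4\omega_k^{-1/2},\qquad |F(y(t_k),\hat\theta_k)-u_*(x(t_k))|\le CN^6\omega_k^{-1/2}.
$$

The proof is in Appendix B. We use the estimates (9) in two ways.

**The periodic law.** Use either potential and a fixed $\omega_k=\omega$. All rounds are complete, and $\bar u_{k+1}=F(y(t_k),\hat\theta_k)$.

**The adaptive law.** Use the logarithmic potential with $\bar y>y(0)$, and choose $N_0\ge\max\{2,\,1/(\bar y-y(0))\}$. The law consists of four rules.

1. *Frequency.* Set $\omega_k=N_k^{16}$. If $\bar y-y(t)$ falls to $1/(2N_k)$ before time $t_k+1/\omega_k$, the round is *aborted* at that moment. Otherwise it is complete.

2. *Pulses.* Let $\nu_j=1/(N_0\,j!)$ for $j\ge1$, and let $T_0=0$. Let $T_j$ be the first time, not smaller than $\max\{T_{j-1}+2,\ \nu_j^{-2}\}$, at which a complete round ends with $|\hat z|+|\hat p|\le\nu_j^2$. Put $T_j=\infty$ if there is no such time. If $t_k\in[T_j,T_j+1)$ with $j\geq 1$, set $\pi_k=\nu_j\mathbf 1_i$, where $\mathbf 1_i$ is the $i$th unit vector of $\mathbb R^m$ and $i\equiv j \pmod m$. Otherwise set $\pi_k=0$.

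3. *Held input.* Set $\bar u_{k+1}=F(y(t_k),\hat\theta_k)+\pi_{k+1}$ if round $k$ is complete, and $\bar u_{k+1}=0$ if it is aborted.

4. *Adaptation.* Set

$$
N_{k+1}=\max\Big\{N_k+(1+|\bar u_k|)(t_{k+1}-t_k),\ \ |\bar u_{k+1}|,\ \ \frac1{\bar y-y(t_{k+1})}\Big\}. \tag{10}
$$

Rule 1 keeps the configuration in a fixed sublevel set of $\psi$. Rule 4 makes $N_k$ a bound for the velocity, up to an unknown constant factor. The pulses serve only to exclude convergence to saddle points and maxima.

### 3.3 Main results

The first theorem uses Assumption 3 of [1], and nothing else.

**Assumption 1.** There are $q_*\in Q$ and $y_0>\psi(q_*)$ such that the connected component $K_0$ of $\{\psi\le y_0\}$ containing $q_*$ is compact and contains no critical point of $\psi$ other than $q_*$.

**Theorem 1.** *Suppose that Assumption 1 holds with $y_0<\bar y$, and let*

$$\mathcal S=\{(q,v)\in M: q\in K_0,\ E(q,v)\le\phi(y_0)\}.$$

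*Then $(q_*,0)$ is $\mathcal S$-practically uniformly asymptotically stable, both for the periodic law with parameter $\omega$ and for the adaptive law with parameter $N_0$. For large values of the parameter, the input is bounded uniformly in the parameter and in $x(0)\in\mathcal S$.*

**Remark 1.** Take the linear potential, with $\lambda$ equal to the constant $\lambda^2(\alpha\alpha')(0)$ of [1]. The Lyapunov function of [1] is $E-E(q_*,0)$ plus nonnegative terms. Hence $\mathcal S$ contains the projection to $TQ$ of the domain in [1, Theorem 2]. Assumption 1 holds near every nondegenerate minimizer, so the situation of [1, Theorem 1] is covered as well. If $\psi$ has compact sublevel sets and a single critical point, the sets $\mathcal S$ exhaust $TQ$ as $y_0\to\infty$.

In the second theorem, no parameter needs to be large.

**Theorem 2.** *Apply the adaptive law with any $\lambda,d>0$ and any admissible $\bar y$ and $N_0$. Suppose that the connected component $K$ of $\{\psi\le\bar y\}$ containing $q(0)$ is compact. Then the following statements hold for every initial velocity.*

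*(i) The solution exists on $[0,\infty)$, and only finitely many rounds start in any bounded interval. The velocity and the input are bounded, $y(t)<\bar y$ for all $t$, and*

$$|\operatorname{grad}\psi(q(t))|\to0,\qquad u(t)\to0\qquad(t\to\infty).$$

*(ii) If $\psi$ has finitely many critical points in $K$, then $x(t)\to(q_\infty,0)$ for a critical point $q_\infty$.*

*(iii) If, in addition, the Hessian at $q_\infty$ is nondegenerate, then it is positive definite.*

Both theorems are proved in Appendix C. The choice $\lambda=d=1$, $\bar y=y(0)+1$, $N_0=2$ gives the following consequence.

**Corollary 1.** *For each $m$ there is a single output feedback law with the following property. For every plant (3) with $m$ inputs, every Morse function $\psi$ with compact sublevel sets, and every initial state, the configuration converges to a local minimizer of $\psi$, while the velocity and the input converge to zero. The same holds if $\psi$ has compact sublevel sets and a single, possibly degenerate, critical point.*

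## 4 Examples

### 4.1 Rigid body in an ideal fluid

The Kirchhoff equations in [1, Section 4.2] have the form (3), with $Q=\mathrm{SE}(3)$, $R=0$, and $m=6$. This group has no bi-invariant Riemannian metric [15], so only the local theorem of [1] applies to it. Let $\Lambda=\operatorname{diag}(a_1,a_2,a_3)$ have distinct positive entries. For an attitude $\mathbf R$ and a position $\mathbf r$, put

$$
\psi(\mathbf R,\mathbf r)=\operatorname{tr}\big(\Lambda(I-\mathbf R)\big)+\tfrac12|\mathbf r|^2 .
$$

At a critical point, $\mathbf r=0$ and $\Lambda\mathbf R$ is symmetric. Then $(\Lambda\mathbf R)^2=\Lambda^2$, so $\Lambda\mathbf R$ commutes with $\Lambda^2$ and $\mathbf R$ is diagonal. In exponential coordinates, the rotational block of the Hessian is $\operatorname{tr}(\Lambda\mathbf R)I-\Lambda\mathbf R$. It is positive definite at $\mathbf R=I$. At $\operatorname{diag}(1,-1,-1)$ its eigenvalues are $-a_2-a_3$, $a_1-a_3$, and $a_1-a_2$, and the other two half-turns are analogous. Thus $\psi$ is a Morse function with exactly one local minimizer.

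**Corollary 2.** *For arbitrary positive definite inertia and mass matrices, and from every initial state, the adaptive law brings the body asymptotically to rest at $(I,0)$. The same holds for attitude control on $\mathrm{SO}(3)$, with the term $\frac12|\mathbf r|^2$ omitted.*

This is compatible with the topological obstruction to continuous global stabilization [16], because the law has memory and is discontinuous.

### 4.2 The phase-lead law without bi-invariance

One might hope that bi-invariance is only an artifact of the proof in [1]. It is not.

**Proposition 3.** *Fix any admissible gains and design function for the law of [1], and let $R=0$. There are a left-invariant metric on $\mathrm{SU}(2)\times\mathbb R$ and a smooth function $\psi$ for which the conclusion of [1, Theorem 2] fails, although Assumption 1 holds and the Hessian at $q_*$ is positive definite.*

The proof is in Appendix D.

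## 5 Discussion

Three features of the results cannot be improved by any deterministic law that is independent of $\psi$.

First, some condition on the critical set is needed for $v\to0$. Take a frictionless flat two-torus, with $\psi$ depending only on the first angle. Two initial states that differ only in the second velocity component generate the same output, and hence the same input. Their velocities differ by a nonzero constant forever.

Second, "local minimizer" cannot be replaced by "global minimizer" if $\dim Q\ge2$. The configurations visited by a convergent solution, together with their limit, form a compact null set. Lowering $\psi$ in a ball disjoint from this set does not change the solution.

Third, practical stability cannot be replaced by Lyapunov stability. The minimum value of $\psi$ is unknown. A law that never disturbs a system resting at a minimizer must therefore answer every constant output with zero force. It would then never move a system resting anywhere else.

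The results also have limitations. We prove no rate of convergence, and the added damping is of third order near an equilibrium. The dither is small, but the demodulation amplifies measurement noise by a factor of order $\omega^{7/2}$. The adaptive frequency is unbounded, and the exponent $16$ has not been optimized. Theorem 2 is thus a statement about noise-free measurements; with noise, the periodic law is the more realistic one. Convergence to a degenerate saddle point is not excluded. Finally, as in [1], we need full actuation and enough knowledge of the inertia to arrange (2). We have not been able to remove these two requirements.

## Appendix A. Proof of Proposition 1

By the converse Lyapunov theorem [17], the domain of attraction carries a smooth function $V\ge0$ with compact sublevel sets, such that $V(x_*)=0$, and $V>0$ and $X_0V<0$ away from $x_*$. Put $\ell=\max_{\mathcal S}V$ and $\mathcal S'=\{V\le\ell+1\}$.

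Given $\varepsilon$, choose $a\in(0,\frac12)$ such that $\{V\le2a\}$ lies in the $\varepsilon$-ball about $x_*$. Choose $\gamma>0$ with $X_0V\le-2\gamma$ on $\{a\le V\le\ell+1\}$. Let $L$ bound $|(X_1V,\dots,X_mV)|$ on $\mathcal S'$, and choose $\eta>0$ with $L\eta\le\min\{a,\gamma\}$.

Then $\dot V\le-\gamma+L|e'|$ wherever $V\ge a$. Integrate from the last time at which $V\le a$, or from $0$ if there is no such time. This gives

$$
V(x(t))\le\max\{V(x(0))-\gamma t,\ a\}+a<\ell+1 .
$$

The claim follows with $\Delta=\ell/\gamma$ and any $\delta$ for which the closed $\delta$-ball lies in $\{V\le a\}$. ∎

## Appendix B. Proof of Proposition 2

Write $\omega=\omega_k$. Constants depend only on $K$, $C_0$, the plant, and the design choices. Write (3) as $\dot x=Z(x)+\sum_iu^iY_i^{\mathrm v}(x)$, where $Y_i^{\mathrm v}$ differentiates with respect to $v$ in the direction $Y_i$.

Let $f$ be a smooth function on $TQ$ that is a polynomial in $v$ of degree at most $j$. Then $Zf$ has degree at most $j+1$, and $Y_i^{\mathrm v}f$ has degree at most $j$. Since $|v|,|u|\le CN$, we have

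$$
|f|\le CN^j,\qquad|\dot f|\le CN^{j+1} \tag{11}
$$

along the solution. The degree is $0$ for $\psi$, $z$ and $r$, at most $1$ for $b$ and $p$, at most $2$ for $S$, and at most $3$ for $ZS$ and $Sp$.

The damping term in (6) equals $\Sigma(r,Sp)$, where

$$\Sigma(r,a)=d\,a\,(1+d^2r^2+|a|^2)^{-1/2}.$$

The map $\Sigma$ has bounded derivatives, so it is globally Lipschitz.

**(a)** By (11) and the bounds on $\phi'$ and $\phi''$, the time derivatives of $\phi'(y)z$, $r$, and $Sp$ are $O(N^4)$. The claim follows.

**(b)** Put $t=t_k+s/\omega$, and let a subscript $k$ denote evaluation at $x(t_k)$. Integrate $\dot S=ZS+p\cdot u$ and $\dot z=b$. Applying (11) to $ZS$, $p$, and $b$ gives

$$
\begin{aligned}
S&=S_k+\frac s\omega\big((ZS)_k+p_k\cdot\bar u_k\big)+\omega^{-3/2}\,p_k\cdot W(s)+O(N^4\omega^{-2}),\\
z&=z_k+\frac s\omega\,b_k+O(N^2\omega^{-2}).
\end{aligned}
$$

Substitute these expansions and (8) into (4). For a number $\beta_k$ independent of $s$, we obtain

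$$
\ddot y=(S_k+z_k\cdot\bar u_k)+\beta_ks+\omega^{-1/2}z_k\cdot w(s)+\omega^{-3/2}\big(b_k\cdot s\,w(s)+p_k\cdot W(s)\big)+O(N^4\omega^{-2}).
$$

By (7) and two integrations by parts, $I_l=\int_0^1\rho_l(s)\,\ddot y(t_k+s/\omega)\,\mathrm ds$. Again by (7), $I_l$ equals the coefficient of $f_l$ in this expansion, up to $O(N^4\omega^{-2})$.

The errors in (9) are therefore $O(N^4\omega^{-3/2})$ for $\hat z$, $O(N^4\omega^{-1/2})$ for $\hat b$ and $\hat p$, and $O(N^5\omega^{-3/2})$ for $\hat S$. Since $\omega\ge N^8$, each is at most $\delta:=CN^4\omega^{-1/2}$, and $\delta\le C$.

By (11), the resulting errors in $\phi'(y)z$, $r$, and $Sp$ are $O(N\delta)$, $O(N\delta)$, and $O(N^2\delta)$. The Lipschitz property of $\Sigma$ completes the proof. ∎

## Appendix C. Proofs of Theorems 1 and 2

Throughout, write $u(t)=u_*(x(t))+e(t)$.

**Lemma 1.** *Along every solution of (3) in $M$,*

$$
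\dot E\le-cS^2+|v|\,|e|, \tag{12}
$$

*where $c>0$ is given by (6). If a solution of the target system is defined on $\mathbb R$, stays in a compact subset of $M$, and has $S\equiv0$, then $z\equiv0$ and $u_*\equiv0$ along it.*

*Proof.* By (2), we have $\sum_iz_iY_i=\operatorname{grad}\psi$ and

$$\Big\langle\sum_ip_iY_i,\,v\Big\rangle=2S+\langle R\operatorname{grad}\psi,v\rangle .$$

The potential terms in $\dot E$ cancel, and so

$$
\dot E\le-\langle Rv,v\rangle-2cS^2-cS\langle R\operatorname{grad}\psi,v\rangle+|v|\,|e| .
$$

By (5), the Cauchy–Schwarz inequality for $R$, and $cr\le1$,

$$
|cS\langle R\operatorname{grad}\psi,v\rangle|\le\langle Rv,v\rangle+\tfrac14c^2rS^2\le\langle Rv,v\rangle+\tfrac14cS^2 .
$$

This proves (12).

If $S\equiv0$, then $u_*=-\phi'(y)z$, and (4) gives $\ddot y=-\phi'(y)|z|^2\le0$. Thus $y$ is bounded and concave on $\mathbb R$, hence constant. Since $\phi'>0$, it follows that $z\equiv0$. ∎

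We next bound $e$. Let $\pi(t)=\pi_k$ in round $k$ of the adaptive law, and let $\pi=0$ for the periodic law. If round $k$ is complete and $t$ lies in round $k+1$, then

$$
\begin{aligned}
e(t)-\pi(t)={}&\big[F(y(t_k),\hat\theta_k)-u_*(x(t_k))\big]+\big[u_*(x(t_k))-u_*(x(t_{k+1}))\big]\\
&+\big[u_*(x(t_{k+1}))-u_*(x(t))\big]+\omega_{k+1}^{-1/2}\,w\big(\omega_{k+1}(t-t_{k+1})\big).
\end{aligned}\tag{13}
$$

For the adaptive law, (10) shows that $N_k$ is increasing, $N_k\ge N_0+t_k$, and $|\bar u_k|\le N_k$. In round $k$ we have $\bar y-y\ge1/(2N_k)$, and so $\phi'\le2\lambda N_k$ and $\phi''\le4\lambda N_k^2$. Proposition 2 therefore applies with $N=N_k$, provided that $q$ stays in a fixed compact set and $|v|\le C_0N_k$. In that case, (13) and $t\le t_k+1$ give

$$
|e(t)-\pi(t)|\le CN_k^{-2}\le 4C\,(N_0+t)^{-2}. \tag{14}
$$

The $j$th pulse is supported in $[T_j,T_j+2)$. Hence $|\pi|\le1/N_0$ and $\int|\pi|\le2\sum_j\nu_j<\infty$.

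### C.1 Proof of Theorem 1

The minimum of $\psi$ on $K_0$ is smaller than $y_0$. It is therefore attained only at interior critical points, that is, only at $q_*$. So $\mathcal S$ is a compact neighborhood of $x_*=(q_*,0)$, and $x_*$ is the unique minimizer of $E$ on $\mathcal S$.

By (12), $\mathcal S$ is positively invariant for the target system, and $x_*$ is stable. On the limit set of a solution in $\mathcal S$, the energy is constant, so $S=0$. Lemma 1 shows that every solution in this limit set has $q\equiv q_*$, and hence $v\equiv0$. Thus $x_*$ is asymptotically stable and attracts $\mathcal S$.

Let $\mathcal S'\subset M$ be given by Proposition 1. Consider a closed-loop solution with $x(0)\in\mathcal S$, on any interval $[0,T]$ on which it stays in $\mathcal S'$. All constants below depend on $\mathcal S'$, but not on $T$ or on the solution. In round $0$ the error $e$ is bounded by a constant, so its integral over that round is $O(1/\omega_0)$.

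For the periodic law, fix $N=1+\max_{\mathcal S'}|u_*|$. If $\omega$ is large, Proposition 2(b) and induction give $|\bar u_k|\le N$ for all rounds starting in $[0,T]$. Then (13) gives $|e|\le C\omega^{-1/2}$ after round $0$.

For the adaptive law, $\bar y-\psi$ has a positive lower bound on $\mathcal S'$. Hence no round is aborted if $N_0$ is large, and (14) gives $|e|\le C/N_0$ after round $0$.

In both cases Proposition 1 applies once the parameter is large. The solution never reaches the boundary of $\mathcal S'$, and (1) holds. The input is uniformly bounded, because $u_*$ and $e$ are. For the adaptive law, (10) then shows that $N_k$ is bounded on bounded time intervals. So the rounds do not accumulate, and the solution exists for all $t\geq0$. ∎

### C.2 Proof of Theorem 2(i) and (ii)

Constants may now depend on the initial state.

*Step 1: a priori bounds.* Rule 1 and (10) ensure that $y<\bar y$, so $q$ stays in $K$. They also give $\bar y-y(t_k)\ge1/N_k$, so every round has positive length. From (3) and (8),

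$$\frac{\mathrm d}{\mathrm dt}|v|\le|u|\le\sqrt m\,(1+|\bar u_k|)\quad\text{almost everywhere in round }k.$$

By (10), the integral of the factor $1+|\bar u|$ over $[0,t_k]$ is at most $N_k-N_0$. Its integral over round $k$ is at most $(1+N_k)N_k^{-16}\le1$. Therefore

$$
|v|\le|v(0)|+\sqrt m\,N_k\le C_0N_k\qquad\text{in round }k. \tag{15}
$$

In particular, the solution exists throughout each round. Let $T=\lim t_k\le\infty$.

*Step 2: finitely many rounds are aborted.* By (15), $|\dot y|\le C_1N_k$ in round $k$. An abort requires $y$ to rise by at least $1/(2N_k)$ within time $N_k^{-16}$, which forces $N_k^{14}\le2C_1$. After an abort, (10) gives $N_{k+1}\ge2N_k$. Hence there are only finitely many aborts.

It follows that (14) holds after finitely many rounds. The error $e$ is bounded in each of those initial rounds. So $e$ is bounded and integrable on $[0,T)$.

*Step 3: boundedness and $T=\infty$.* Let $E_0=\phi(\min_K\psi)$. Since $|v|^2\le2(E-E_0)$, inequality (12) gives

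$$\frac{\mathrm d}{\mathrm dt}\sqrt{E-E_0+1}\le|e| .$$

Thus $E$ is bounded. Because $\phi(y)\to\infty$ as $y\to\bar y$, the state stays in a compact subset of $M$.

Consequently $u=u_*+e$ is bounded. So are $\bar u_k=u(t_k)$ and $1/(\bar y-y)$. By (10), $N_k\le C(1+t_k)$. If $T$ were finite, the lengths of the complete rounds would be bounded below, which is impossible. Hence $T=\infty$. By (14) and $\nu_j\to0$, we also have $e(t)\to0$.

*Step 4: convergence.* Integrating (12) gives $\int_0^\infty cS^2<\infty$. Let $\tau_n\to\infty$. By the Arzelà–Ascoli theorem, a subsequence of $x(\tau_n+\cdot)$ converges locally uniformly on $\mathbb R$. The limit stays in a compact subset of $M$, and it solves the target system because $e\to0$. It has $S\equiv0$ because $cS^2$ is integrable.

By Lemma 1, $z$ and $u_*$ vanish along the limit. The sequence $\tau_n$ was arbitrary, so $z\to0$ and $u_*\to0$ along the closed-loop solution. This proves (i).

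If $K$ contains finitely many critical points, then every such limit has constant configuration and hence zero velocity. Thus $v(t)\to0$. The continuous curve $q(t)$ approaches a finite set, so it converges to one of its points. This proves (ii). ∎

### C.3 Proof of Theorem 2(iii)

Suppose that $H=H(q_\infty)$ is invertible and has a negative eigenvalue. We show that a convergent solution has an almost vanishing unstable component, and that the pulses contradict this.

*Step 1: linearization.* Use normal coordinates $x=(\xi,v)$ centered at $(q_\infty,0)$. There $S=O(|x|^2)$ and $p=O(|x|)$, so the damping term does not contribute to the linearization. For large $t$,

$$
\dot x=Ax+Be+O\big(|x|(|x|+|e|)\big), \tag{16}
$$

where

$$A(\xi,v)=(v,\,-\phi'H\xi-Rv),\qquad B\mathbf 1_i=(0,Y_i),$$

with all coefficients evaluated at $q_\infty$.

The symmetric matrix $\sigma^2I+\sigma R+\phi'H$ has a negative eigenvalue at $\sigma=0$ and is positive definite for large $\sigma$. It is therefore singular for some $\sigma>0$, and this $\sigma$ is an eigenvalue of $A$.

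Split $x=x_++x_0$ according to the $A$-invariant subspaces $X_+\ne\{0\}$ and $X_0$, on which the eigenvalues have positive and nonpositive real part, respectively. Choose $\mu>0$ and inner products on these subspaces such that

$$\langle Ax_+,x_+\rangle\ge3\mu|x_+|^2,\qquad\langle Ax_0,x_0\rangle\le\mu|x_0|^2 .$$

*Step 2: a cone estimate.* Fix $\beta\in(0,1)$ and put $h=|x_+|-\beta|x_0|$. Since $x\to0$ and $e\to0$, equation (16) gives, for almost all large $t$,

$$
\dot h\ge3\mu|x_+|-\beta\mu|x_0|-o(1)\big(|x_+|+|x_0|\big)-C|e|\ \ge\ 2\mu h-C|e| .
$$

Multiply by $\exp(-2\mu t)$ and integrate to infinity. As $h$ is bounded, we obtain

$$
|x_+(t)|\le\beta|x_0(t)|+C\int_t^\infty|e|\qquad\text{for all large }t. \tag{17}
$$

*Step 3: the state before a pulse.* We have $z\to0$ and $p\to0$. By Proposition 2, the estimation error is at most $CN_k^{-4}$, which tends to zero. By induction, every $T_j$ is finite.

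Let $T_j=t_{k+1}$. Then $N_k\ge T_j\ge\nu_j^{-2}$. The trigger condition and Proposition 2 give $|z|+|p|\le C\nu_j^2$ at $x(t_k)$.

The differential of $(z,p)$ at the origin sends $(\xi,v)$ to the frame components of $(H\xi,\ 2Hv-RH\xi)$. It is injective because $H$ is invertible. Hence $|x(t_k)|\le C\nu_j^2$ for large $j$. The round has length $N_k^{-16}$ and $\dot x$ is bounded, so also $|x(T_j)|\le C\nu_j^2$.

*Step 4: the state after a pulse.* Fix $i$, and let $j\to\infty$ with $j\equiv i\pmod m$. On $[T_j,T_j+1)$, estimate (14) gives $e=\nu_j\mathbf 1_i+O(\nu_j^4)$. By Gronwall's inequality, $|x|=O(\nu_j)$ on this interval. Variation of constants in (16) then yields

$$
x(T_j+1)=\nu_j\,JB\mathbf 1_i+O(\nu_j^2),\qquad J=\int_0^1\exp(sA)\,\mathrm ds .
$$

The $j$th pulse extends beyond $T_j+1$ by at most one round, whose length is at most $T_j^{-16}$. Together with (14), this gives

$$
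\int_{T_j+1}^\infty|e|\le\frac C{T_j}+\nu_jT_j^{-16}+2\sum_{l>j}\nu_l=o(\nu_j).
$$

Apply (17) at time $T_j+1$, divide by $\nu_j$, and let $j\to\infty$. We obtain $|(JB\mathbf 1_i)_+|\le\beta\,|(JB\mathbf 1_i)_0|$. Since $\beta\in(0,1)$ is arbitrary, $JB\mathbf 1_i\in X_0$.

The map $J$ preserves the splitting. It is invertible on $X_+$, where its eigenvalues are $(\exp\sigma-1)/\sigma$ with $\operatorname{Re}\sigma>0$. Hence $B\mathbf 1_i\in X_0$ for every $i$.

By (2), $X_0$ then contains every vector $(0,v)$. By invariance, it also contains every $A(0,v)=(v,-Rv)$. So $X_0$ is the whole space, contradicting $X_+\neq\{0\}$. ∎

## Appendix D. Proof of Proposition 3

In this appendix, $a,b,\kappa,\lambda,h,\alpha,w,\eta$ have the meanings they have in [1]. The gains are positive, $a\lambda>b\kappa$, and $\gamma:=(\alpha\alpha')(0)>0$. We write $v$ and $z$ for the velocity and the gradient of $\psi$ in the body frame, and $\nabla_vv$ for the connection on the Lie algebra. For $R=0$, the averaged system [1, (23)] is

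$$
\begin{aligned}
\dot q&=T_eL_q(v), & \dot v+\nabla_vv&=-bw-\lambda^2(\alpha\alpha')(\psi-\eta)\,z,\\
\dot\eta&=h(\psi-\eta), & \dot w&=-aw-\kappa\lambda(\alpha\alpha')(\psi-\eta)\,z .
\end{aligned}\tag{18}
$$

The conclusion of [1, Theorem 2] includes practical uniform attraction to $x_*=(q_*,0,0,\psi(q_*))$. The claimed domain $\mathcal D$ is the connected component of $\{V\le\lambda^2\gamma(y_0-\psi(q_*))\}$ containing $x_*$. On states with $\eta=\psi$, the function $V$ of [1, (28)] has the form

$$V=P(v,w)+\lambda^2\gamma\,(\psi-\psi(q_*)),$$

where $P$ is a positive definite quadratic form independent of $\psi$.

By [1, Proposition 2], the closed loop, in the transformed variables of [1], follows a bounded solution of (18) arbitrarily closely over any fixed time span once the frequency is large. Practical uniform attraction requires a settling time independent of the frequency. It therefore suffices to find a periodic solution of (18) in $\mathcal D$ that avoids $x_*$.

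Give $G=\mathrm{SU}(2)\times\mathbb R$ a left-invariant product metric with unequal principal moments on the first factor. Choose $v_0\in\mathfrak{su}(2)$ not along a principal axis, so that $\nabla_{v_0}v_0\ne0$. The curve $\exp(tv_0)$ traces an embedded circle $\mathcal C$. Put

$$
z_0=-\frac{a}{\lambda\gamma(a\lambda-b\kappa)}\,\nabla_{v_0}v_0,\qquad w_0=-\frac{\kappa\lambda\gamma}{a}\,z_0 .
$$

Since $\langle\nabla_{v_0}v_0,v_0\rangle=0$, the left translates of $\langle z_0,\cdot\rangle$ form a nowhere vanishing conormal field $\zeta$ along $\mathcal C$.

We claim that there is an embedding $\Phi\colon\mathbb R^4\to G$ such that $\psi_0=|\Phi^{-1}|^2$ satisfies $\psi_0=1$ and $\mathrm d\psi_0=\zeta$ along $\mathcal C$. Start with any embedding. Any two embedded circles in a simply connected four-manifold are ambient isotopic, by general position and isotopy extension [18]. So we may assume that $\Phi$ maps a great circle of the unit sphere onto $\mathcal C$.

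Now $\mathrm d\psi_0$ and $\zeta$ are nowhere vanishing sections of the conormal bundle of $\mathcal C$, which is trivial of rank three. They are homotopic through such sections, because $\mathbb R^3\setminus\{0\}$ is simply connected. Lift this homotopy to a path of bundle automorphisms starting at the identity. The induced isotopy of a closed tubular neighborhood extends to $G$. Its final map fixes $\mathcal C$ pointwise and carries $\mathrm d\psi_0$ to $\zeta$. Composing $\Phi$ with this map proves the claim.

Choose $y_0>1+P(v_0,w_0)/(\lambda^2\gamma)$. Let $\psi$ be a smooth function on $G$ that equals $\psi_0$ on $\Phi(\{|\xi|^2\le y_0+1\})$. Assumption 1 holds with $q_*=\Phi(0)$, and the Hessian there is positive definite.

Direct substitution shows that $t\mapsto(\exp(tv_0),v_0,w_0,1)$ is a periodic solution of (18), and it avoids $x_*$. To see that it lies in $\mathcal D$, first scale $(v_0,w_0)$ to zero. Then move to $q_*$ along the image of a ray under $\Phi$, keeping $\eta=\psi$. The whole path satisfies $V\le\lambda^2\gamma y_0$ and ends at $x_*$. ∎
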